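\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Kb}{\overline{K}}

\title{Replication-Proof Bandits with Near-Optimal Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bandit algorithm is \textit{replication-proof} if the agents who supply its arms cannot gain by registering duplicates. We determine, up to logarithmic factors, the regret that such algorithms can achieve when agents are uncertain about their own arms. With one agent, an adaptive algorithm that knows nothing about the prior is exactly replication-proof and has regret $\tO(\sqrt{KT})$ on $K$ arms over $T$ rounds. This answers a question of Shin, Esmaeili, and Hajiaghayi. With $n\ge2$ agents who own at most $K$ arms each, for unknown $K$, regret $\tO(K\sqrt{nT})$ is attainable. The linear dependence on $K$ is necessary for every replication-proof algorithm that is near-optimal at $K=1$. On fixed instances with several agents, polylogarithmic regret is attainable but logarithmic regret is not.
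\end{abstract}

\newpage

\section{Introduction}

\subsection{Replication in Bandit Problems}

\textbf{Replication in Practice. }
A content platform learns which items are good by showing them to users, and it pays creators when their items do well. A standard bandit algorithm gives every new item a trial, so a creator who uploads the same item ten times receives ten trials. \citet{SLO22} show that under the UCB1 algorithm a creator can always gain by adding copies. They also note that detecting duplicates directly is costly and prone to error. Their proposal is to design the learning algorithm so that duplicates do not pay.

\textbf{Replication-Proof Bandits. }
If each creator knows which of her items is best, a two-level version of UCB does this: she submits only that item \citep{SLO22}. Usually, though, a creator does not know how her items will perform. \citet{SEH25} therefore study \textit{Bayesian} agents, who know only the distribution from which their arms' means are drawn.

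The Bayesian problem is hard even with a single agent. Her duplicates can change the algorithm's behavior in two ways. They give extra weight to an arm that may turn out to be good or bad, and they give that arm a second chance after unlucky samples. Replication-proofness requires the net effect to be non-positive on average for every set of means and every horizon. When the means are close together, this leaves almost no room for error.

\citet{SEH25} show that UCB fails this test. They obtain positive results for explore-then-commit algorithms, assuming that the priors are discrete and that the algorithm knows the smallest gap between their atoms. They describe it as ``a major open problem'' whether non-adaptive exploration is necessary, and they point out that their algorithms are not truly prior-independent. We take up three questions:
\begin{itemize}
\item Can an algorithm that explores adaptively be replication-proof?
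\item Can one algorithm be replication-proof for all priors, with a regret bound that does not depend on gaps?
\item How much regret does replication-proofness cost?
\end{itemize}

\subsection{Overview of Results}

We use the model of \citet{SEH25}. Each of $n$ agents registers all of her arms, together with any number of copies, and receives a fixed share of the rewards that they generate. The algorithm sees who registered each arm, but it cannot tell copies from originals. All of our incentive guarantees are exact and hold at every horizon $T$. The notation $\tO$ and $\widetilde\Omega$ hides powers of $\log(2nT)$. Figure~\ref{f:summary} collects the bounds.

\textbf{One Agent. }
Theorem~\ref{thm:one} gives an adaptive, replication-proof mechanism with regret $\tO(\sqrt{KT})$. Its regret is also $\tO(K/\Delta)$ when every suboptimal arm has gap at least $\Delta$. The mechanism knows neither the prior nor $\Delta$. So non-adaptivity is not necessary, and with one agent replication-proofness costs only logarithmic factors in the worst case.

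\textbf{Several Agents. }
Theorem~\ref{thm:many} gives a family of replication-proof mechanisms for $n\ge2$. One member has regret $\tO(K\sqrt{nT})$ simultaneously for all $K$, where $K$ is the largest number of arms that an agent owns. If $K$ is known in advance, another member has regret $\tO(\sqrt{nKT})$. A third has polylogarithmic regret on every fixed instance.

\textbf{The Cost of Replication-Proofness. }
Theorem~\ref{thm:lower} shows that the extra factor $\sqrt K$ for unknown $K$ cannot be removed. It also shows that with several agents, no replication-proof mechanism has regret $O(\log T)$ on all instances. The reason is that an agent with one arm must be given as much exploration as she could obtain by pretending to have $K$.

\textbf{Method. }
Suppose that we could pull arms according to a softmax of their \textit{true} means. Copies would then have no second-chance effect, and a short symmetry argument would show that they are unprofitable. An agent's expected payoff depends only on marginal probabilities, so an unbiased estimate of the softmax works just as well. We construct an estimate with inverse-polynomially small bias from a Taylor expansion with independent samples. A rarely used lottery then outweighs the remaining bias.

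\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Setting & Attainable & Necessary\\
\hline
One agent & $\tO(\sqrt{KT})$ & $\Omega(\sqrt{KT})$ (classical)\\
\hline
$n\ge2$, $K$ known & $\tO(\sqrt{nKT})$ & $\Omega(\sqrt{nKT})$ (classical)\\
\hline
$n\ge2$, $K$ unknown & $\tO(K\sqrt{nT})$ & $\widetilde\Omega(K\sqrt{nT})$ (Theorem~\ref{thm:lower})\\
\hline
$n\ge2$, fixed instance & $(\log T)^{O(1)}$ & $\omega(\log T)$ (Theorem~\ref{thm:lower})\\
\hline
\end{tabular}
\caption{\textbf{Regret of Replication-Proof Mechanisms.} Lower bounds are for $K\ge2$ and are capped at order $T$. The third applies to mechanisms with regret $\tO(\sqrt{nT})$ at $K=1$. The classical bounds are due to \citet{ACFS02}.}
\label{f:summary}
\end{figure}

\subsection{Related Work}

The closest papers are the two already mentioned. \citet{SLO22} introduce replication-proofness and the idea of first choosing an agent and then choosing one of her arms, which we use. Their $O(\log T)$ bound concerns informed agents who register one arm each, so it is consistent with our lower bound. \citet{SEH25} introduce the Bayesian model and the random-permutation condition that we adopt. Their regret bounds grow polynomially in the inverse of the smallest gap. They discuss weakening the assumption that this gap is known, for example when it is a fixed constant. Other work considers arms that manipulate their rewards \citep{BMSW19,FPX20}. \textit{Replicable} bandit algorithms \citep{EKKKMV23}, which should repeat their choices across independent runs, address a different problem.

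\citet{DHKN21} obtain exact incentive compatibility in auctions by sampling from a softmax of unknown means, using Bernoulli factories \citep{KO94,NP05}. We borrow this idea. In their setting samples are only a computational resource. In ours, each sample is a pull that pays an agent and incurs regret, so the pulls used for estimation must themselves follow the target distribution. Removing bias through Taylor expansions is a known simulation technique \citep{BCG15}. Repairing approximate incentives by occasionally running a strictly truthful mechanism appears in \citet{NST12}. We also use successive elimination \citep{EMM06} and the description of index policies through running minima \citep{W92}.

Our lower bounds combine the incentive constraint with the change-of-measure argument of \citet{LR85}. The resulting tradeoff has the same form as those of \citet{L15} and \citet{ZN20}, who study bandits without incentives.

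\subsection{Outline of the Paper}

Section~\ref{sec:model} sets out the model. Section~\ref{sec:stream} constructs the sampling procedure, and Section~\ref{sec:mech} builds the mechanisms from it. Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:disc} discusses the limits of the results. Every proof that is sketched or omitted in the text is given in full in the Appendix.

\section{Model}\label{sec:model}

\subsection{Arms -- Original and Copied}

An \textbf{arm} is a reward distribution on $[0,1]$. Agent $i\in\{1,\dots,n\}$ owns $K_i\ge1$ original arms. Before play begins, she chooses a \textbf{registration} $c\in\{1,2,\dots\}^{K_i}$ and submits a list in which original $a$ appears $c_a$ times. The registration $\mathbf 1=(1,\dots,1)$ is \textbf{truthful}.

A \textbf{mechanism} knows $n$, the horizon $T$, and the length of each list. In each of $T$ rounds it pulls one listed arm and observes an independent reward from that arm. It may randomize. An agent's payoff is the expected total reward from her list. (Scaling by a fixed share changes nothing.) The \textbf{regret} is $T\mu^*$ minus the expected total reward under truthful registration, where $\mu^*$ is the largest mean of any arm.

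\subsection{Replication-Proofness}

Fix an agent and the lists of her rivals. Let $U(\mathcal D,c)$ be her payoff when her originals are $\mathcal D=(\mathcal D_1,\dots,\mathcal D_K)$ and she registers $c$. Write $\mathcal D_\sigma$ for the originals reordered by a permutation $\sigma$.

\begin{definition}\label{def:rp}
A mechanism is \textbf{replication-proof} if for every agent, all rival lists, and all $K$, $\mathcal D$, and $c$,
\[
\E_\sigma\, U(\mathcal D_\sigma,c)\le \E_\sigma\, U(\mathcal D_\sigma,\mathbf 1),
\]
where $\sigma$ is a uniformly random permutation.
\end{definition}

For $n=1$, this is the property that \citet{SEH25} call \textit{truthfulness under random permutation}. For any $n$, we can integrate the inequality against a prior. Truthful registration is therefore a dominant strategy whenever an agent's arms are exchangeable and independent of her rivals' arms. This covers the i.i.d.\ priors of \citet{SEH25}, whether discrete or continuous.

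Our mechanisms treat the positions in a list symmetrically, and the payoffs they induce depend only on the arms' means. When analyzing them, we therefore fix the vector $\mu$ of the agent's original means and permute $c$ instead. From now on, $c$ is uniformly permuted and $\E_c$ is the expectation over that permutation. Primes denote quantities for the resulting list, whose length is $K'=\sum_a c_a$. We write $\mu^+$ and $\bar\mu$ for the largest and the average coordinate of $\mu$.

\section{Softmax Streams}\label{sec:stream}

This section considers a single list of $K$ arms with means $\nu_1,\dots,\nu_K$. We describe how we would pull its arms if $\nu$ were known, and then show how to imitate this from data.

\subsection{Target Distributions}

Throughout the paper, let
\[
L=\lceil 100\ln(2nT)\rceil,\qquad \Lambda=2\cdot10^6L^4,\qquad \zeta=(2nT)^{-40}.
\]
Pulls of the list are grouped into \textbf{epochs} $k=1,\dots,\bar k$. Epoch $k$ has $N_k=L^{2k}$ pulls, and $\bar k\le L$ is the first $k\ge1$ with $N_k\ge T$. These lengths do not depend on the list. The \textbf{temperature} of epoch $k$ is
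\[
\tau_k=\sqrt{\Lambda \Kb/N_k},\qquad\text{where }\Kb=\min\{K,T\}.
\]
Call epoch $k$ \textbf{flat} if $\tau_k\ge1$ and \textbf{tilted} otherwise. The first epoch is flat. Since $N_k\le L^2T$,
\begin{equation}\label{eq:tilted}
\text{if epoch $k$ is tilted, then } K<T \text{ and } 1/\tau_k\le\sqrt T/100.
\end{equation}
In a tilted epoch, the \textbf{target} $q_k$ and the \textbf{level} $\ell_k$ are
\[
q_k(j)=\frac{e^{\nu_j/\tau_k}}{\sum_{a}e^{\nu_{a}/\tau_k}},\qquad
\ell_k=\tau_k\ln\Big(\frac1K\sum_a e^{\nu_a/\tau_k}\Big).
\]
In a flat epoch, $q_k$ is uniform and $\ell_k=0$. Let $m_k=\sum_jq_k(j)\nu_j$. In a tilted epoch we have $\ell_k\ge\nu^+-\tau_k\ln K$, and $m_k-\ell_k$ is $\tau_k$ times the relative entropy of $q_k$ from the uniform distribution. Hence, in every epoch,
\begin{equation}\label{eq:level}
\max\{0,\nu^+-L\tau_k\}\le\ell_k\le m_k\le\nu^+.
\end{equation}

Copies do not improve the target on average.

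\begin{lemma}[Averaging]\label{lem:avg}
Let $q_k$ and $m_k$ belong to the truthful list, and let
\[
\widetilde m_k=\frac{\sum_ac_aq_k(a)\mu_a}{\sum_ac_aq_k(a)}.
\]
Then $m_k'\le\widetilde m_k$ and $\E_c\,\widetilde m_k\le m_k$.
\end{lemma}

\begin{proof}
The mean of $\mu$ under weights proportional to $c_ae^{\beta\mu_a}$ is non-decreasing in $\beta$, because its derivative is a variance. The target uses $\beta=1/\tau_k$ in a tilted epoch and $\beta=0$ in a flat one. A longer list has a weakly smaller $\beta$, which proves the first claim.

For the second, write $q_a=q_k(a)$ and $Z=\sum_ac_aq_a$. Then
\[
\widetilde m_k-m_k=\sum_{a<b}q_aq_b(\mu_a-\mu_b)\frac{c_a-c_b}{Z}.
\]
Fix $a<b$. Exchanging $c_a$ and $c_b$ preserves the law of $c$ and turns $Z$ into $\widetilde Z=Z-(c_a-c_b)(q_a-q_b)$. So
\[
\E_c\frac{c_a-c_b}{Z}=\frac12\E_c\Big[\frac{c_a-c_b}{Z}-\frac{c_a-c_b}{\widetilde Z}\Big]
=-\frac{q_a-q_b}{2}\,\E_c\frac{(c_a-c_b)^2}{Z\widetilde Z}.
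\]
Since $(\mu_a-\mu_b)(q_a-q_b)\ge0$, every term of the sum has non-positive expectation.
\end{proof}

\subsection{Sampling from the Target}

To compare different agents, we also need a noisy report of each level. Let $F(v)=1/(1+e^{-v})$ be the logistic distribution function, with density $\phi$. Under the \textbf{ideal law} for epoch $k$, the \textbf{scores} $X_1,\dots,X_k$ and an arm $J$ are independent, with
\[
\frac{X_h-\ell_h}{L^2\tau_h}\sim F\quad\text{for }h\le k,\qquad J\sim q_k.
\]

\begin{definition}\label{def:stream}
The \textbf{stream} of a list begins each epoch $k$ by producing a score $X_k$, a distribution $p_k$ over arms, and a set $A_k$ of arms. It then pulls $N_k$ arms drawn independently from $p_k$. Each reward $r$ is recorded as an independent bit that equals $1$ with probability $r$.

In a flat epoch, $X_k/(L^2\tau_k)$ is a fresh draw from $F$, $p_k$ is uniform, and $A_k$ is the whole list. In a tilted epoch, write $\tau=\tau_k$ and $A=A_{k-1}$, and proceed as follows.
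\begin{enumerate}[(i)]
\item Split epoch $k-1$ into $L$ consecutive equal blocks, numbered $0,\dots,L-1$. For $j\in A$, let $\hat\nu^l_j$ be the average of the bits of arm $j$ in block $l$, or $0$ if there are none. Call $y=\hat\nu^0$ the \textbf{pilot}. For $l\ge1$, let $V^l$ be $\hat\nu^l-y$ with each coordinate clipped to $[-\tau/200,\tau/200]$.
\item For $z\in\R^A$, let
\[
g_j(z)=\frac{e^{z_j/\tau}}{\sum_{a\in A}e^{z_a/\tau}},\qquad
\lambda(z)=\tau\ln\Big(\frac1K\sum_{a\in A}e^{z_a/\tau}\Big),
\]
and define a probability density on $\R\times A$ by
\[
f_z(x,j)=\frac{g_j(z)}{L^2\tau}\,\phi\Big(\frac{x-\lambda(z)}{L^2\tau}\Big).
\]
With $\mathrm D^l$ denoting the $l$th derivative in $z$, set
\[
\hat f=f_y+\sum_{l=1}^{L-1}\frac1{l!}\,\mathrm D^lf_y[V^1,\dots,V^l].
\]
\item Draw $X_k$ from the density $\sum_j\hat f(\cdot,j)$. Let $p_k(j)$ be proportional to $\hat f(X_k,j)$ on $A$, and zero elsewhere.
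\item Let $A_k=\{j\in A: y_j\ge\max_{a\in A}y_a-\tau\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:stream}
The function $\hat f$ is always a positive probability density, so the stream is well defined. If $J$ is the arm pulled at any fixed position in epoch $k$, then the law of $(X_1,\dots,X_k,J)$ is within $\zeta$ of the ideal law in total variation.
\end{proposition}

\begin{proof}[Proof Sketch]
The map $z\mapsto f_z$ is holomorphic and bounded by $2f_y$ within distance $\tau/10$ of the pilot. Its Taylor terms therefore decay geometrically, and $\hat f$ stays within a constant factor of $f_y$. This gives positivity. It also ensures that the arms in $A_k$ are pulled often enough for the next epoch's estimates. The vectors $V^l$ are independent, so the expectation of $\hat f$ is the Taylor polynomial of $f$ at their common mean, which is almost exactly $\nu-y$. Discarded arms have negligible weight under the target.
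\end{proof}

\section{Replication-Proof Mechanisms}\label{sec:mech}

\subsection{One Agent}

\begin{definition}
Let $n=1$. With probability $(1-1/\Kb)/T$, the \textbf{softmax mechanism} pulls a uniformly random listed arm in every round. Otherwise, it makes the first $T$ pulls of the list's stream.
\end{definition}

\begin{theorem}\label{thm:one}
The softmax mechanism is replication-proof. Its regret is $O(L^3\sqrt{KT})$. If every suboptimal arm has mean at most $\mu^*-\Delta$, with $0<\Delta\le1$, then its regret is also $O(L^6K/\Delta)$.
\end{theorem}

\begin{proof}[Proof Sketch]
Under the ideal law, Lemma~\ref{lem:avg} shows that copies do not help. Copies also make uniform play more likely, which costs the agent at least $\delta^2/(6T^4)$ once a tilted epoch is reached. Here $\delta$ is the difference between her largest and smallest means. This cost vanishes as $\delta\to0$, so the bound $\zeta$ on the sampling error is not enough by itself. However, the error in the number of pulls of each arm is smooth, uniformly tiny, and zero when all means are equal. It follows that the error in the payoff is at most $(2T)^{-16}\delta^2$.
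\end{proof}

\subsection{Several Agents}

With several agents, copies can also affect how many rounds an agent receives. We run one stream per agent and let the streams compete through their scores.

\begin{definition}
Let $n\ge2$. The \textbf{index mechanism with bonus $B>0$} works as follows.
\begin{enumerate}[(i)]
\item With probability $1/T$, it holds a \textbf{lottery}. It draws an ordered pair $(i,i')$ of distinct agents uniformly. Agent $i$ wins with probability $1/\Kb_i$, and otherwise $i'$ wins. Every round then goes to a uniformly random arm on the winner's list.
\item Otherwise, it keeps an independent stream for each list. Epoch $k$ of agent $i$ has \textbf{index}
\[
I_{i,k}=X_{i,k}+\frac{B}{N_k}-2L^3\tau_{i,k}.
\]
Until $T$ pulls have been made, the mechanism runs the next epoch of the agent whose next epoch has the highest index.
\end{enumerate}
\end{definition}

The term $B/N_k$ buys exploration and is the same for all lists. The term $2L^3\tau_{i,k}$ is a handicap that grows with the length of the list.

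\begin{theorem}\label{thm:many}
For every $B>0$, the index mechanism is replication-proof. If an agent with $K_*$ arms owns a best arm, then the regret is
\[
O\Big(L^3\sqrt{T\textstyle\sum_iK_i}+nB+L^{10}K_*T/B\Big).
\]
\end{theorem}

\begin{proof}[Proof Sketch]
A given pull in an agent's stream takes place exactly when all of her indices so far exceed a threshold determined by her rivals. Under the ideal law, her payoff from that pull is $m_k$ times a product of logistic probabilities. Copying a good arm can raise both factors. But if she lengthens her list by a fraction $d$, then on average she adds only a fraction $d$ to the softmax weight, and the larger handicap more than cancels the gain. The lottery covers the sampling error.

For regret, the bonus keeps the best agent's index above $\mu^*-\tO(K_*/B)$. An agent whose best mean is well below this value is stopped after causing regret $O(B)$.
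\end{proof}

\begin{corollary}\label{cor:tuning}
Suppose that every agent owns at most $K$ arms. The regret of the index mechanism is
\begin{enumerate}[(i)]
\item $O(L^5K\sqrt{nT})$ if $B=L^5\sqrt{T/n}$;
\item $O(L^5\sqrt{nKT})$ if $B=L^5\sqrt{KT/n}$; and
\item $O(\log^{11}T)$ on every fixed instance, as $T\to\infty$, if $B=L^{11}$.
\end{enumerate}
\end{corollary}

In part (ii), the bound $K$ must be fixed before the lists are submitted. The next section shows that it cannot be read off from them.

\section{The Cost of Replication-Proofness}\label{sec:lower}

For a given mechanism, let $R_K$ be the supremum of its regret over instances with Bernoulli arms in which every agent owns at most $K$ arms.

\begin{theorem}\label{thm:lower}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item Every replication-proof mechanism satisfies, for all $K\ge2$,
\[
R_K\ge\min\Big\{\frac T{16},\ \frac{(n-1)KT}{512\,R_1}\Big\}.
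\]
\item Take a replication-proof mechanism for each horizon. Suppose that on every fixed Bernoulli instance the regret is $o(T^\alpha)$ for all $\alpha>0$. Then there is an instance with one arm per agent on which the regret is $\omega(\log T)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
Give each agent one arm, with all but one of the arms worse than the best by $\Delta$. Some losing agent receives at most $R_1/((n-1)\Delta)$ pulls. If she registers $K$ copies, they cannot receive more than this in total. One copy is then pulled so rarely that the mechanism would not notice if it were in fact the best arm.
\end{proof}

If $R_1=\tO(\sqrt{nT})$, part (i) gives $R_K=\widetilde\Omega(\min\{T,K\sqrt{nT}\})$, which matches Corollary~\ref{cor:tuning}(i). The proof uses the incentives only of agents who own one arm with a known mean. So the theorem also holds if replication-proofness is required only for i.i.d.\ priors.

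\section{Discussion}\label{sec:disc}

\subsection{Replicating vs.\ Hiding}

Our agents add copies but do not withhold originals, and our mechanisms do not in general deter withholding. With one agent and a fixed non-degenerate i.i.d.\ prior, withholding is unprofitable in the softmax mechanism once $T$ is large. It lowers the expected best mean by a constant, whereas truthful registration loses only $\tO(\sqrt{KT})$ in total. A guarantee for all priors at once is incompatible with the regret bound of Theorem~\ref{thm:one}:

\begin{proposition}\label{prop:hide}
Let $n=1$, and suppose that the inequality of Definition~\ref{def:rp} holds for all nonzero $c\in\{0,1,2,\dots\}^K$. Then $R_K\ge\min\{T/16,\ KT/(1024R_2)\}$ for all $K\ge2$.
\end{proposition}

We do not know whether this bound can be attained.

\subsection{Constants and Logarithms}

Our constants are large, and the streams remain uniform unless $T$ is very large. The results identify the achievable rates, but they do not give a practical algorithm. We have not determined the best powers of the logarithms. In particular, the best rate on fixed instances with several agents lies between $\omega(\log T)$ and $O(\log^{11}T)$.

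\appendix

\section{Softmax Streams (Section~\ref{sec:stream}) Appendix}

Fix a tilted epoch $k$ and use the notation of Definition~\ref{def:stream}. Norms of vectors are maximum norms. Note that $L\ge70$.

\begin{lemma}\label{lem:holo}
For each $(x,j)$, the map $z\mapsto f_z(x,j)$ extends holomorphically to a neighborhood of $\{z\in\mathbb C^A:\|z-y\|\le\tau/10\}$, and $|f_z|\le2f_y$ on that set. Moreover, $\hat f$ is a probability density with $f_y/2\le\hat f\le3f_y/2$.
\end{lemma}

\begin{proof}
Let $u=(z-y)/\tau$ and $Z=\sum_{j\in A}g_j(y)e^{u_j}$. Then $|Z-1|\le e^{0.1}-1<0.106$. Hence $g_j(z)=g_j(y)e^{u_j}/Z$ is holomorphic, with modulus at most $1.25\,g_j(y)$. Likewise, $\lambda(z)=\lambda(y)+\tau\ln Z$ is holomorphic, and $\eta=(\lambda(y)-\lambda(z))/(L^2\tau)$ satisfies $|\eta|\le0.01$. For real $v$,
\[
\frac{\phi(v+\eta)}{\phi(v)}=\frac{e^\eta}{\big(1+F(v)(e^\eta-1)\big)^2},
\]
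which has modulus at most $1.1$. This proves the first claim.

The term $\mathrm D^lf_y[V^1,\dots,V^l]$ is the mixed derivative $\partial_{t_1}\cdots\partial_{t_l}$ of $f_{y+t_1V^1+\dots+t_lV^l}$ at $0$. Cauchy's estimate on the polydisc with radii $20/l$ bounds it by $2f_y(l/20)^l$. Since $l^l/l!\le e^l$,
\[
|\hat f-f_y|\le2f_y\sum_{l\ge1}(e/20)^l\le f_y/2.
\]
Finally, $\sum_j\int f_z(x,j)\,dx=1$ for all real $z$. The bound $|f_z|\le2f_y$ lets us differentiate under the integral. So each derivative term integrates to $0$, and $\hat f$ integrates to $1$.
\end{proof}

\begin{lemma}\label{lem:block}
Condition on everything that precedes the pulls of epoch $k-1$. The blocks of that epoch are then i.i.d. For each block $l$ and each $j\in A$, with probability at least $1-3e^{-L}$, arm $j$ is pulled in block $l$ and $|\hat\nu^l_j-\nu_j|\le\tau/400$.
\end{lemma}

\begin{proof}
The first claim holds by construction. Next, in every epoch $h$ we have $p_h(j)\ge1/(9K)$ for all $j\in A_h$. This is clear in a flat epoch. In a tilted epoch, Lemma~\ref{lem:holo} and step (iv), applied to that epoch, give $p_h(j)\ge g_j(y)/3\ge1/(3eK)$.

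So the expected number $M$ of pulls of $j\in A$ in a block satisfies
\[
M\ge\frac{N_{k-1}}{9KL}=\frac{\Lambda}{9L^3\tau^2}\ge\frac{2\cdot10^5L}{\tau^2}.
\]
By the Chernoff bound, there are fewer than $M/2$ pulls with probability at most $e^{-M/8}\le e^{-L}$. Given at least $M/2$ pulls, Hoeffding's inequality bounds the probability of an error above $\tau/400$ by $2\exp(-M\tau^2/400^2)\le2e^{-L}$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:stream}.}
The first claim is part of Lemma~\ref{lem:holo}. For the second, let $\mathcal G_k$ be the event that, for every tilted epoch $h\le k$, the pilot is within $\tau_h/400$ of $\nu$ on $A_{h-1}$. By Lemma~\ref{lem:block} and \eqref{eq:tilted}, $\mathcal G_k$ fails with probability at most $3LTe^{-L}$. On $\mathcal G_k$, induction using step (iv) shows that
\begin{equation}\label{eq:active}
A_h\supseteq\{j:\nu_j\ge\nu^+-\tau_h/2\}\qquad\text{for all }h\le k.
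\end{equation}

Suppose that epoch $k$ is tilted. Condition on the history through block $0$ of epoch $k-1$. This fixes $X_1,\dots,X_{k-1}$, the pilot $y$, and whether $\mathcal G_k$ holds. Assume that it does. The vectors $V^l$ are now i.i.d.; let $\bar V$ be their mean. The conditional density of $(X_k,J)$ is $\E\hat f$. We compare it with the ideal law in three steps.

\textit{Step 1 (Truncation).} By independence and multilinearity, $\E\hat f$ is the Taylor polynomial of degree $L-1$ of $t\mapsto f_{y+t\bar V}$, evaluated at $t=1$. That function is bounded by $2f_y$ for $|t|\le20$. Hence
\[
|\E\hat f-f_{y+\bar V}|\le2f_y\sum_{l\ge L}20^{-l}\le e^{-L}f_y.
\]

\textit{Step 2 (Clipping).} Fix $j\in A$. Let $\xi$ equal $\hat\nu^1_j$ if arm $j$ is pulled in block $1$, and $\nu_j$ otherwise. Then $\E\xi=\nu_j$. Both $\xi$ and $y_j+V^1_j$ lie in $[0,1]$, and they agree on the event in Lemma~\ref{lem:block}. Writing $\nu_A$ for the restriction of $\nu$ to $A$, we obtain $\|y+\bar V-\nu_A\|\le3e^{-L}$.

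The segment from $y+\bar V$ to $\nu_A$ stays within $\tau/200$ of $y$. On it, Cauchy's estimate bounds the derivative of $f$ in any direction of norm $1$ by $22f_y/\tau$. By \eqref{eq:tilted},
\[
|f_{y+\bar V}-f_{\nu_A}|\le66e^{-L}f_y/\tau\le\sqrt T\,e^{-L}f_y.
\]

\textit{Step 3 (Discarded Arms).} By \eqref{eq:active}, every arm outside $A$ has mean below $\nu^+-L\tau/2$. So the mass $\epsilon$ that $q_k$ puts outside $A$ is at most $Te^{-L/2}$. The distribution $g(\nu_A)$ is $q_k$ conditioned on $A$, and $\ell_k-\lambda(\nu_A)=-\tau\ln(1-\epsilon)\le2\tau\epsilon$. Shifting a standard logistic variable by $u$ changes its law by at most $|u|/4$ in total variation. Thus $f_{\nu_A}$ is within $2\epsilon$ of the ideal law of $(X_k,J)$.

Together, the steps show that on $\mathcal G_k$ the conditional law of $(X_k,J)$ is within $3Te^{-L/2}$ of its ideal law. In a flat epoch, the law of $(X_k,J)$ given the earlier scores is exactly ideal. Each epoch therefore adds at most $3LTe^{-L}+3Te^{-L/2}\le4Te^{-L/2}$ to the distance between the joint laws. The total is at most $4LTe^{-L/2}\le4LT(2nT)^{-50}\le\zeta$.
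\qed

\section{Replication-Proof Mechanisms (Section~\ref{sec:mech}) Appendix}

A stream uses only its own rewards. We may therefore generate all streams in advance and independently, and view a mechanism as executing an initial segment of each. Let $J_t$ be the arm in position $t$ of a stream, and let $k(t)$ be the epoch of that position.

\begin{lemma}\label{lem:within}
Suppose that the first $S\le T$ pulls of a stream are executed. Suppose also that each event $\{S\ge t\}$ is determined by $X_1,\dots,X_{k(t)}$ and by randomness independent of the stream. If every suboptimal arm on the list has mean at most $\nu^+-\Delta$, with $0<\Delta\le1$, then
\[
\E\sum_{t\le S}(\nu^+-\nu_{J_t})\le\min\Big\{3L\sqrt{\Lambda K\,\E S},\ \frac{2L^2\Lambda K}{\Delta}\Big\}+3T\zeta.
\]
\end{lemma}

\begin{proof}
Under the ideal law, $J_t$ is independent of the scores. Applying Proposition~\ref{prop:stream} twice, position $t$ contributes at most $\P[S\ge t](\nu^+-m_{k(t)})+2\zeta$.

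Since $t\le2N_{k(t)}$, inequality \eqref{eq:level} gives $\nu^+-m_{k(t)}\le L\sqrt{2\Lambda K/t}$. Summing over $t$ and applying Jensen's inequality yields the first bound.

For the second, an epoch with $\tau_k\le\Delta/L$ is tilted and has $\nu^+-m_k\le Ke^{-L}\le\zeta$. Any other epoch contributes at most $N_kL\tau_k\le L\Lambda K/\tau_k$. These terms grow geometrically with ratio $L$, and each is below $L^2\Lambda K/\Delta$.
\end{proof}

\subsection{One Agent}

Let $P(\nu)$ be the expected reward from the first $T$ pulls of a stream. Let $P^\circ(\nu)=\sum_{t\le T}m_{k(t)}$ be its ideal value.

\begin{lemma}\label{lem:second}
If $n=1$ and $\delta=\max_j\nu_j-\min_j\nu_j$, then $|P(\nu)-P^\circ(\nu)|\le(2T)^{-16}\delta^2$.
\end{lemma}

\begin{proof}
The two quantities are equal if $\delta=0$ or if all epochs are flat. So assume that $\delta>0$ and $K<T$. Let
\[
e_j(\nu)=\sum_{t\le T}\big(\P[J_t=j]-q_{k(t)}(j)\big).
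\]
Then $\sum_je_j=0$, and $|e_j|\le T\zeta$ on all of $[0,1]^K$. By symmetry, $e_j$ vanishes at constant vectors.

Let $\nu^-=\min_j\nu_j$ and $v_j=(\nu_j-\nu^-)/\delta$. Choose $b\in[0,1]$ with $(1-\delta)b=\nu^-$. For $u\in[0,1]$, the point $\nu(u)=(1-u)b\mathbf 1+uv$ lies in $[0,1]^K$, and $\nu(\delta)=\nu$. The function $\psi(u)=e_j(\nu(u))$ satisfies $\psi(0)=0$.

We claim that $|\psi''|\le5T^3$. The probability $\P[J_t=j]$ is a sum over sequences of $T$ arms and $T$ bits. Each term is a product of the stream's conditional choice probabilities, which do not depend on $u$, and $T$ bit probabilities. The latter are affine in $u$, with slopes in $[-1,1]$. Differentiating twice replaces an ordered pair of bit probabilities by their slopes. For each pair, the resulting sum is at most $4$ in absolute value, because replacing those two factors by $1/2$ gives a probability distribution. So the second derivative of $\P[J_t=j]$ is at most $4T^2$ in absolute value. In a tilted epoch, the second derivative of $q_k(j)$ is
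\[
q_k(j)\big((v_j-\E_{q_k}v)^2-\operatorname{Var}_{q_k}v\big)/\tau_k^2,
\]
which is at most $T$ in absolute value by \eqref{eq:tilted}. Summing over $t$ proves the claim.

Now apply Taylor's formula with a step of length $s=(2T)^{-20}$, taken in a direction that stays in $[0,1]$. It gives
\[
|\psi'|\le 2T\zeta/s+5T^3s/2\le(2T)^{-17}.
\]
Hence $|e_j(\nu)|\le(2T)^{-17}\delta$. Since $P-P^\circ=\sum_j(\nu_j-\nu^-)e_j$ and $K<T$, the lemma follows.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:one}.}
Uniform play adds at most $1$ to the regret. The regret bounds therefore follow from Lemma~\ref{lem:within} with $S=T$.

Consider a registration with $K'>K$. Averaged over $c$, uniform play pays $T\bar\mu$ on either list. If the truthful stream reaches no tilted epoch within $T$ pulls, then neither does the longer list, and both payoffs equal $T\bar\mu$. So assume that it does, in which case $K<T$.

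The two lists have the same $\delta$. Let $\Gamma=P^\circ(\mu)-T\bar\mu$. For $\beta\in[0,1]$, the distribution proportional to $e^{\beta\mu_a}$ gives each arm mass at least $1/(eK)$, so the variance of $\mu$ under it is at least $\delta^2/(2eK)$. Integrating over $\beta$ shows that $m_k-\bar\mu\ge\delta^2/(6K)$ in a tilted epoch. Since $m_k=\bar\mu$ in a flat epoch, $\Gamma\ge\delta^2/(6T)$.

Let $\gamma$ and $\gamma'$ be the probabilities of uniform play on the two lists. Then $\gamma'-\gamma\ge1/(TK(K+1))\ge T^{-3}$. Put $\epsilon=(2T)^{-16}\delta^2$. By Lemma~\ref{lem:second}, the truthful payoff is at least $T\bar\mu+(1-\gamma)\Gamma-\epsilon$. By Lemmas~\ref{lem:avg} and~\ref{lem:second}, the average payoff from $c$ is at most $T\bar\mu+(1-\gamma')\Gamma+\epsilon$. The difference is at least $\delta^2/(6T^4)-2\epsilon\ge0$.
\qed

\subsection{Several Agents}

\begin{lemma}\label{lem:threshold}
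Suppose that the lottery is not held. Fix an agent $i$ and a position $t\le T$. There is a threshold $\theta_t\in[-\infty,\infty]$, determined by the rivals' streams alone, such that almost surely position $t$ of her stream is executed if and only if $\min_{h\le k(t)}I_{i,h}>\theta_t$.
\end{lemma}

\begin{proof}
Let the index rule continue past the horizon until all streams are exhausted, and put $M_{i,k}=\min_{h\le k}I_{i,h}$. Scores have densities and streams are independent, so ties between agents have probability $0$.

Suppose that $M_{i,k}>M_{i',k'}$, and let $h'\le k'$ attain the second minimum. Until epoch $k$ of agent $i$ has been run, her next index exceeds $I_{i',h'}$. So that epoch is run before epoch $h'$ of agent $i'$, and hence before her epoch $k'$. Epochs of different agents are therefore run in decreasing order of $M$.

Let $W(\theta)$ be the total length of the rivals' epochs with $M>\theta$. Position $t$ is executed exactly when $t+W(M_{i,k(t)})\le T$. Since $W$ is non-increasing, we can take $\theta_t=\inf\{\theta:W(\theta)\le T-t\}$. The event $M_{i,k(t)}=\theta_t$ has probability $0$.
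\end{proof}

Under the ideal law, a position in epoch $k$ with threshold $\theta$ pays
\[
H=m_k\prod_{h\le k}F(z_h),\qquad\text{where }z_h=\frac{\ell_h+B/N_h-\theta}{L^2\tau_h}-2L.
\]

\begin{lemma}\label{lem:ideal}
If $K<T$ and $K'>K$, then $\E_cH'\le H+e^{1-L}\mu^+$ for all $k$ and $\theta$.
\end{lemma}

\begin{proof}
For $\theta=\infty$ both payoffs vanish, and for $\theta=-\infty$ we can apply Lemma~\ref{lem:avg}. So let $\theta$ be finite. Define
\[
d=\frac{K'}K-1,\qquad \rho=\sqrt{\frac{K}{\min\{K',T\}}}=\frac{\tau_h}{\tau_h'},\qquad Y_h=\sum_a(c_a-1)q_h(a).
\]
Since $\E_c[c_a-1]=d$, we have $\E_cY_h=d$.

Let $G_h=\ln(1+Y_h)$ if epoch $h$ is tilted for the longer list, and $G_h=0$ otherwise. In the first case, $1+Y_h\le K'<T$. Thus $0\le G_h\le\min\{Y_h,L\}$ in both cases.

We claim that $\ell_h'\le\ell_h+\tau_hG_h$. If epoch $h$ is flat for the longer list, then $\ell'_h=0\le\ell_h$. Otherwise it is tilted for both lists. By the power mean inequality, lowering the temperature from $\tau'_h$ to $\tau_h$ can only raise the level, so
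\[
\ell'_h\le\tau_h\ln\Big(\frac1{K'}\sum_ac_ae^{\mu_a/\tau_h}\Big)=\ell_h+\tau_h\ln\frac{K(1+Y_h)}{K'}\le\ell_h+\tau_hG_h.
\]
The claim implies that
\begin{equation}\label{eq:z}
z'_h+2L\le\rho\,(z_h+2L)+G_h/L^2.
\end{equation}

\textit{Case 1 ($z_h<-L$ for some $h\le k$).} Inequality \eqref{eq:z} gives $z'_h\le1-L$. Hence $H'\le\mu^+F(1-L)\le e^{1-L}\mu^+$.

\textit{Case 2 ($z_h\ge-L$ for all $h\le k$).} Inequality \eqref{eq:z} gives
\begin{equation}\label{eq:shift}
z'_h-z_h\le G_h/L^2-(1-\rho)L.
\end{equation}

\textit{Case 2a ($K'\ge\min\{2K,T\}$).} If $K'\ge T$, then every $G_h$ is $0$. If $2K\le K'<T$, then $(1-\rho)L\ge L/4\ge G_h/L^2$. Either way, $z'_h\le z_h$ for all $h$. Lemma~\ref{lem:avg} then gives $\E_cH'\le H$.

\textit{Case 2b ($K'<\min\{2K,T\}$).} Here $0<d<1$, so $1-\rho=1-(1+d)^{-1/2}\ge d/4$. Let $w_h=1-F(z_h)$ and $w=\sum_{h\le k}w_h$; these do not depend on $c$. Let $G=\sum_{h\le k}w_hG_h/L^2$, and note that $0\le G\le k/L\le1$. The function $\ln F$ is concave with derivative $1-F$. So \eqref{eq:shift} gives
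\[
\prod_{h\le k}\frac{F(z_h')}{F(z_h)}\le e^{G-wdL/4}\le(1+2G)\,e^{-wdL/4}.
\]
The denominator of $\widetilde m_k$ in Lemma~\ref{lem:avg} is at least $1$. Hence
\[
m'_k\le m_k+\sum_a(c_a-1)q_k(a)\mu_a.
\]
Multiply by $G_h$, using $G_h\le Y_h$ on the first term and $G_h\le L$ on the second. This gives $\E_c[m'_kG_h]\le dm_k+Ldm_k\le2Ldm_k$. Together with $\E_cm_k'\le m_k$, we obtain
\[
\E_c\big[m'_k(1+2G)\big]\le m_k(1+4wd/L)\le m_k\,e^{wdL/4}.
\]
Therefore $\E_cH'\le H$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:many}.}

\textbf{The Index Mechanism is Replication-Proof. }
Fix an agent with $K$ originals, her rivals' lists, and a registration with $K'>K$. If $K\ge T$, all epochs of both lists are flat. The two lists then have the same law of indices and the same chance in the lottery, so their average payoffs are equal.

Now let $K<T$, and suppose first that the lottery is not held. The thresholds in Lemma~\ref{lem:threshold} do not depend on the agent's list. Condition on them. By Proposition~\ref{prop:stream}, the payoff from each position is within $\zeta\mu^+$ of its ideal value, for either list. By Lemma~\ref{lem:ideal}, the average gain from $c$ over all $T$ positions is at most
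\[
T(2\zeta+e^{1-L})\mu^+\le3T\zeta\mu^+.
\]

If the lottery is held, the agent wins with probability $1/(n\Kb)$ plus a term that depends only on her rivals. Winning pays $T\bar\mu$ on average, for either list. Since the lottery has probability $1/T$ and $\bar\mu\ge\mu^+/K$, registering $c$ costs her at least
\[
\frac1n\Big(\frac1K-\frac1{K+1}\Big)\bar\mu\ge\frac{\mu^+}{nT^3}\ge3T\zeta\mu^+.
\]
This is at least her gain.

\textbf{Regret. }
The lottery adds at most $1$ to the regret, so suppose that it is not held. Let $S_i$ be the number of pulls given to agent $i$, and let $\Delta_i=\mu^*-\mu_i^+$. The regret is $\sum_i\Delta_i\E S_i$ plus the losses of the streams relative to their own best arms. Lemma~\ref{lem:threshold} allows us to apply Lemma~\ref{lem:within} to these losses. By the Cauchy--Schwarz inequality, they sum to $O(L^3\sqrt{T\sum_iK_i})$.

It remains to bound $\sum_i\Delta_i\E S_i$. By Proposition~\ref{prop:stream}, we have $|X_{i,k}-\ell_{i,k}|\le L^3\tau_{i,k}$ for all $i$ and $k$, except with probability $n(\zeta+2Le^{-L})\le1/T$. On this event, \eqref{eq:level} gives
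\[
\mu_i^++\frac B{N_k}-4L^3\sqrt{\frac{\Lambda K_i}{N_k}}\ \le\ I_{i,k}\ \le\ \mu_i^++\frac B{N_k}.
\]
The left side is a quadratic in $N_k^{-1/2}$. Minimizing it shows that every index of the best agent is at least $\mu^*-\kappa$, where $\kappa=4L^6\Lambda K_*/B$.

Consider an agent with $\Delta_i>2\kappa$. Her epoch $k$ starts only if $I_{i,k}\ge\mu^*-\kappa$, which requires $N_k\le2B/\Delta_i$. Hence $S_i\le4B/\Delta_i$, and she contributes at most $4B$. The agents with $\Delta_i\le2\kappa$ contribute at most $2\kappa T$ in total. Thus
\[
\sum_i\Delta_i\E S_i\le4nB+2\kappa T+1,
\]
and $\kappa=O(L^{10}K_*/B)$.
\qed

\subsubsection*{Proof of Corollary~\ref{cor:tuning}.}
Parts (i) and (ii) follow by substitution. For (iii), fix an instance. With $B=L^{11}$, we have $\kappa=O(K_*/L)\to0$. So for large $T$, every agent has either $\Delta_i=0$ or $\Delta_i>2\kappa$, and the term $2\kappa T$ can be dropped. By the second bound in Lemma~\ref{lem:within}, the losses within streams are $O(L^6)$, with a constant that depends on the instance.
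\qed

\section{Lower Bounds (Sections~\ref{sec:lower} and~\ref{sec:disc}) Appendix}

Let $0<\Delta\le1/4$. Consider two profiles of Bernoulli lists that differ only in one arm $j$. That arm has mean $1/2-\Delta$ in the first profile and $1/2+\Delta$ in the second. All other arms have mean at most $1/2$. Let $\P$ and $\widetilde\P$ be the two laws of the history, and let $Q_j$ be the number of pulls of arm $j$.

We use three standard facts \citep[Chapters 14 and 15]{LS20}. First, the relative entropy of $\P$ from $\widetilde\P$ is $\E Q_j$ times that of one pull of $j$:
\[
\mathrm{KL}=\E Q_j\cdot2\Delta\ln\frac{1+2\Delta}{1-2\Delta}\le16\Delta^2\,\E Q_j.
\]
Second, Pinsker's inequality bounds the total variation distance between the laws by $\sqrt{\mathrm{KL}/2}$. Third, the Bretagnolle--Huber inequality states that $\P[\mathcal E]+\widetilde\P[\mathcal E^c]\ge e^{-\mathrm{KL}}/2$ for every event $\mathcal E$.

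\begin{lemma}\label{lem:change}
If $\E Q_j\le\min\{T/2,\ 1/(128\Delta^2)\}$, then the regret on the second profile is at least $\Delta T/4$.
\end{lemma}

\begin{proof}
We have $\mathrm{KL}\le1/8$, so the total variation distance is at most $1/4$. Hence $\widetilde\E Q_j\le3T/4$. In the second profile, every pull of another arm costs at least $\Delta$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:lower}.}

\textbf{Part (i). }
Let $\Delta=\min\{1/4,\ (n-1)K/(128R_1)\}$. Give agent $1$ one arm with mean $1/2$, and give every other agent one arm with mean $1/2-\Delta$. The regret is at most $R_1$. So some agent $i\ne1$ receives at most $R_1/((n-1)\Delta)$ pulls in expectation.

Suppose that she registers her arm $K$ times. Her payoff is $1/2-\Delta$ times her expected number of pulls, so replication-proofness implies that this number does not increase. Her least-pulled copy $j$ therefore satisfies
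\[
\E Q_j\le\min\Big\{\frac TK,\ \frac{R_1}{(n-1)K\Delta}\Big\}\le\min\Big\{\frac T2,\ \frac1{128\Delta^2}\Big\}.
\]
Raise the mean of $j$ to $1/2+\Delta$. The resulting lists are the truthful registrations of an instance in which agent $i$ owns $K$ arms. By Lemma~\ref{lem:change}, $R_K\ge\Delta T/4$, which is the stated bound.

\textbf{Part (ii). }
Use the same one-arm instance with $\Delta=1/4$. Fix $K$, and let agent $2$ register her arm $K$ times. For each copy $j$, form the second profile as above. Each of the two profiles is the truthful registration of a fixed instance. Both $\P[Q_j>T/2]$ and $\widetilde\P[Q_j\le T/2]$ are at most $8/T$ times the corresponding regret, and hence at most $T^{-1+o(1)}$. The Bretagnolle--Huber inequality gives
\[
\E Q_j\ge\mathrm{KL}\ge(1-o(1))\ln T.
\]
By replication-proofness, agent $2$ receives at least $(K-o(1))\ln T$ pulls in expectation when she registers her arm only once. Each of these pulls costs $1/4$. Since $K$ is arbitrary, the regret on the one-arm instance is $\omega(\log T)$.
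\qed

\subsubsection*{Proof of Proposition~\ref{prop:hide}.}
Let $\Delta=\min\{1/4,\ K/(256R_2)\}$. Give the agent one arm with mean $1/2-\Delta$ and $K-1$ arms with mean $1/2$, in uniformly random order. If she registers only the first arm, her average payoff falls short of $T/2$ by $\Delta T/K$. If she registers only the first two, it falls short by at most $2R_2/K$, because the pair always contains a good arm and contains the bad one with probability $2/K$.

Truthful registration must do at least as well as both deviations. So for some position $j$ of the bad arm, the truthful list has $\E Q_j\le\min\{T/K,\ 2R_2/(K\Delta)\}$. Lemma~\ref{lem:change} applies and gives $R_K\ge\Delta T/4$.
\qed

\end{document}
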